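\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\x}{{\bf x}}
\newcommand{\sinc}{\,{\rm sinc}}
\newcommand{\GeVi}{\,{\rm GeV}^{-1}}

\begin{document}
\title{Spatially Resolved Cluster X-Ray Spectra Can Improve Bounds on Axion-Like Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conversion into axion-like particles (ALPs) modulates the thermal X-ray spectrum of a galaxy cluster differently along different sightlines. We construct a photon-pair statistic for this effect in which the telescope's common effective area cancels, and derive a lower bound on its mean signal-to-noise ratio after arbitrary spatial variations in a fixed number of spectral templates are removed. For the existing 890 ks Chandra image of Perseus, with four templates and the field strength used in published limits, the ratio reaches 3 at an ALP--photon coupling $g=4.5\times10^{-13}\GeVi$ ($M=2.2\times10^{12}$ GeV) for $m_a\lesssim10^{-13}$ eV. It exceeds 11 at the best current limit, $6.3\times10^{-13}\GeVi$. This is an analytic projection for existing data, not a measured limit.
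\end{abstract}
\maketitle

The hot gas in a galaxy cluster is both a bright X-ray source and a magnetised medium in which photons can convert to axion-like particles (ALPs). Conlon, Marsh and Powell \cite{CMP} argued that the absence of 10\% distortions in the thermal spectrum of Coma should probe ALP scales up to $M\simeq7\times10^{11}$ GeV. In this paper we show that comparing thermal spectra between sightlines can extend the reach of existing data threefold, beyond the best present limit.

The interaction of interest is
\begin{equation}
{\cal L}\supset\frac{g}{4}\,aF_{\mu\nu}\tilde F^{\mu\nu}-\frac12m_a^2a^2,\qquad g=\frac1M,
\end{equation}
and we write $g_{12}=g/(10^{-12}\GeVi)$.

Most progress has come from active nuclei inside clusters \cite{WB,Berg,M87}. For $m_a<10^{-12}$ eV, the 99.7\% limits are $g_{12}<0.63$ from H1821+643 \cite{SR22} and $g_{12}<0.63$ or $0.79$, depending on the field model, from NGC 1275 in Perseus \cite{R20}. A search for stellar ALPs from M82 gives $g_{12}<0.64$ at 95\% \cite{NS}.

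The NGC 1275 residuals are already at the level of the 3\% uncertainty in the effective area. One fit even prefers $g_{12}\simeq0.4$--$0.8$, which its authors attribute to calibration \cite{R20}. NewAthena is forecast to reach $g_{12}=0.2$--$0.4$ \cite{SR26}, and calibration matters there too \cite{SR23}.

Here we use the fact that a common calibration error affects all sightlines equally, while conversion does not. Looking for excess scatter between pixels, and for oscillations in small fields, was suggested in \cite{CMP} without a sensitivity calculation. The difficulty is that the gas itself varies far more than the signal. Our contribution is a test that removes this variation, together with an inequality for how much signal survives.

\subsection{Photon-ALP conversion in cluster outskirts}

Let $\eta=1/\omega$ be the inverse photon energy. At leading order, an unpolarised photon on the sightline $\x$ converts with probability \cite{RS,Fourier}
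\begin{equation}
P(\x,\eta)=\frac{g^2}{8}\left|\int dz\,{\bf B}_\perp(\x,z)\,e^{i\eta\varphi(z)}\right|^2,
\label{born}
\end{equation}
where $\varphi=\frac12\int(\omega_{\rm pl}^2-m_a^2)\,dz$. For $m_a=0$, an electron column of $1\,{\rm cm^{-3}\,kpc}$ gives $\varphi=107.8$ keV. Any two conversion sites therefore produce a cosine in $\eta$ whose frequency is set by the column between them.

We take the density and field strength from Model B of \cite{R20}, which gives the limit $g_{12}<0.79$. With $r$ in kpc, out to $r=1800$,
\begin{align}
\frac{n_e}{{\rm cm}^{-3}}&=\frac{0.039}{[1+(r/80)^2]^{1.8}}+\frac{0.00405}{[1+(r/280)^2]^{0.87}},\label{ne}\\
B^2&=(7.5\,\mu{\rm G})^2\,\frac{n_e(r)}{n_e(25)}=1520\,\mu{\rm G}^2\,\frac{n_e}{{\rm cm}^{-3}}.
\end{align}
Model B divides the sightline into cells of random length $\ell\,(1+r/50)$, with $\ell$ between 3.5 and 10 kpc. To make the problem solvable, we instead use layers of equal phase depth $\delta=3\pi/2$ keV, a column of $0.0437\,{\rm cm^{-3}\,kpc}$. Integrating (\ref{ne}) inwards, the first twenty have thicknesses
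\begin{align}
L_c/{\rm kpc}={}&247,194,157,129,108,91,78,68,59,52,\nonumber\\
&46,41,37,34,30,28,25,23,22,20.
\label{layers}
\end{align}
They end at $r=311$ kpc and correspond to $\ell$ falling from 7.2 to 2.7 kpc. The bright core is much smaller than this, so we treat the layers as a plane, non-emitting screen.

Within a layer, the density is uniform and the field is independent of $z$. Different layers are independent, and each is statistically symmetric under ${\bf B}_c\to-{\bf B}_c$. Model B does not specify transverse correlations. We assign each layer the coherence area $L_c^2$ of a cubic cell,
\begin{equation}
\langle B_{c,j}(\x)B_{c,k}(\x')\rangle=\frac{B_c^2}{3}\,\delta_{jk}\,e^{-\pi|\x-\x'|^2/L_c^2}.
\label{cov}
\end{equation}
The field values need not be Gaussian distributed.

Set $\theta=\eta\delta$ and $\sinc\,y=\sin y/y$. Up to a common phase, layer $c$ contributes $L_c{\bf B}_{c\perp}\sinc(\theta/2)e^{-ic\theta}$ to the integral in (\ref{born}). Hence
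\begin{equation}
P=s(\theta)\sum_{c<c'}X_{cc'}(\x)\cos[(c'-c)\theta]+P_{\rm rest},
\label{pairs}
\end{equation}
with $s=\sinc^2(\theta/2)$ and $X_{cc'}=\frac14g^2L_cL_{c'}\,{\bf B}_{c\perp}\!\cdot{\bf B}_{c'\perp}$. The remainder $P_{\rm rest}$ contains the single-layer terms and all terms involving the field in the core or any additional fixed field. From (\ref{cov}),
\begin{equation}
\langle X_{cc'}(\x)X_{cc'}(\x')\rangle=2P_cP_{c'}\,e^{-\pi|\x-\x'|^2(L_c^{-2}+L_{c'}^{-2})},
\label{XX}
\end{equation}
where $P_c=g^2B_c^2L_c^2/12$.

Numerically, $gB/2=1.527\times10^{-3}g_{12}(B/\mu{\rm G})\,{\rm kpc}^{-1}$, and every layer has $B_c^2L_c=66.5\,\mu{\rm G}^2\,{\rm kpc}$. Thus
\begin{equation}
P_c=pL_c,\qquad p=5.17\times10^{-5}g_{12}^2\ {\rm kpc}^{-1}.
\end{equation}
The sum of the $P_c$ is 3\% at the current limit, so leading order is adequate. A mass shifts the screen's total phase depth of 94 keV by $1.2\,(m_a/10^{-13}\,{\rm eV})^2$ keV. We neglect this and restrict to $m_a\lesssim10^{-13}$ eV.

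\subsection{X-ray emission from the Perseus core}

The Chandra ACIS-S3 image of Perseus has a clean exposure of 890 ks and about $7\times10^7$ counts \cite{Fabian}. We use only the 2--6 keV band, which avoids the iron L and K complexes.

To estimate the counts we use the density profile rescaled to $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$ \cite{Churazov}. This is (\ref{ne}) with amplitudes 0.046 and 0.0048 and core radii 57 and 200 kpc. (The screen keeps the unscaled form, for comparison with \cite{R20}.) At projected radii $R=0,20,40,60$ kpc, it gives $\int n_e^2dz=0.175$, $0.131$, $0.067$, $0.034\,{\rm cm^{-6}\,kpc}$. The profile lies above the Gaussian
\begin{equation}
0.145\,e^{-R^2/2\sigma^2}\,{\rm cm^{-6}\,kpc},\qquad\sigma=32\,{\rm kpc}.
\end{equation}
We discard photons at random, independently of energy, until the image has this Gaussian shape. Let $f(\x)$ be the corresponding normalised density.

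With $\omega$ and $kT$ in keV and $n_e$ in ${\rm cm}^{-3}$, the bremsstrahlung photon emissivity is \cite{RL}
\begin{equation}
3.0\times10^{-15}\,(1.17n_e^2)\,\frac{\bar g\,e^{-\omega/kT}}{\omega\sqrt{kT}}\ {\rm cm^{-3}s^{-1}keV^{-1}},
\end{equation}
where 1.17 accounts for helium. We take $kT=4$ keV, a Gaunt factor $\bar g=(\omega/3)^{-0.4}$ and a distance of 76 Mpc. The retained photon flux per unit $\eta$ is then $0.099\,{\rm keV\,cm^{-2}s^{-1}}$ at 3 keV, and varies as $\omega^{0.6}e^{-\omega/4}$. We omit lines and recombination, which add counts, and absorption and redshift, which remove a few per cent.

Divide the band into nine equal bins in $\eta$, centred on
\begin{equation}
\omega_i=\frac{27\,{\rm keV}}{i},\qquad\theta_i=\frac{\pi i}{18},\qquad i=5,\dots,13.
\end{equation}
We adopt round effective areas typical of ACIS-S3 (cf.~\cite{POG}): $280\,{\rm cm}^2$ for $i=5$, $350\,{\rm cm}^2$ for $i=6$ and $370\,{\rm cm}^2$ otherwise. The counts are
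\begin{align}
N_i/10^6={}&0.71,\ 1.00,\ 1.13,\ 1.18,\ 1.20,\nonumber\\
&1.22,\ 1.22,\ 1.22,\ 1.22,
\end{align}
totalling $N=1.0\times10^7$, a seventh of the full image. Our bound uses them only through
\begin{equation}
N_*=\min_i N_i\,s(\theta_i)^2=4.95\times10^5.
\end{equation}

The resolution in $\eta$ is worst near 2 keV, where a Gaussian width of 55 eV gives $\sigma_\eta\simeq0.013\,{\rm keV}^{-1}$. We add random errors to the other photons so that all have this resolution. Treating the smooth spectrum and $s$ as constant over a resolution element, blurring and binning reduce the squared amplitude of $\cos l\theta$ by
\begin{equation}
\rho_l=\sinc^2(\pi l/36)\,e^{-l^2\delta^2\sigma_\eta^2}.
\end{equation}

\subsection{Spatially varying distortions from ALPs}

Write the mean photon density in bin $i$ as $N_if(\x)[1+\epsilon_i(\x)]$. To first order in the variations,
\begin{equation}
\epsilon_i(\x)=\sum_{\alpha=1}^{q}t^\alpha_i\,\xi_\alpha(\x)-P_i(\x),
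\label{eps}
\end{equation}
where $P_i$ is the blurred and binned conversion probability. The $t^\alpha$ are linearly independent spectral templates, and the maps $\xi_\alpha$ are unrestricted.

The first template, $t^1_i=1$, describes brightness variations. Our reference choice $q=4$ adds the first two temperature derivatives of the spectrum and its abundance derivative, each divided by the spectrum. It allows the mean temperature, temperature spread and metallicity to vary freely across the image. The bound below holds whatever the shapes of these additional templates.

A common effective-area error changes only the $N_i$, which are read off the data. Neither the calibration nor a fit to the mean spectrum is needed.

Let $\Pi$ be the projector in $\mathbb R^9$ orthogonal to the vectors $\sqrt{N_i}\,t_i^\alpha$. Define
\begin{equation}
h_\mu(\x,\x')=e^{-\mu|\x-\x'|^2/4\sigma^2}.
\end{equation}
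Let $\kappa$ be $h_8$, whose coherence area is $(40\,{\rm kpc})^2$, with its $f$-weighted mean removed in each argument. This kernel is positive semi-definite and obeys $\int\kappa(\x,\x')f(\x')\,d^2x'=0$. Our statistic is the sum over ordered pairs of distinct photons
\begin{equation}
S=\sum_{b\neq b'}\kappa(\x_b,\x_{b'})\,\frac{\Pi_{i_bi_{b'}}}{\sqrt{N_{i_b}N_{i_{b'}}}}.
\end{equation}
It combines a kernel test for independence \cite{HSIC}, here of position and energy, with standard template projection \cite{RP}.

For a Poisson process of intensity $\nu$, a pair sum with symmetric summand $H$ has mean $\iint H\,d\nu\,d\nu$ and variance $4\int(\int H\,d\nu)^2d\nu+2\iint H^2d\nu\,d\nu$ \cite{LP}. For a fixed magnetic field the mean of $S$ is therefore
\begin{equation}
\bar S=\iint ff'\,\kappa\ y(\x)^T\Pi\,y(\x'),\qquad y_i=\sqrt{N_i}\,\epsilon_i,
\label{mean}
\end{equation}
with $f'=f(\x')$. This is a non-negative quadratic form in $y$, from which the maps $\xi_\alpha$ drop out. Without ALPs, both $\bar S$ and the first term of the variance vanish. At leading order in $\epsilon$ this leaves
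\begin{equation}
{\rm Var}\,S=2(9-q)\iint ff'\kappa^2.
\end{equation}

The spatial integrals are Gaussian. For independent points drawn from $f$, the mean of $h_\mu(\x,\x')$ is $1/(1+\mu)$. The mean of $h_\lambda(\x,\x')h_\mu(\x,\x'')$ is $1/[(1+\lambda)(1+\mu)-\lambda\mu/4]$. Since $h_8h_\mu=h_{8+\mu}$, we obtain
\begin{align}
G(\mu)&\equiv\iint ff'\kappa\,h_\mu\nonumber\\
&=\frac1{9+\mu}-\frac2{9+7\mu}+\frac1{9(1+\mu)}.
\end{align}
Removing the mean is a projection, so $\iint ff'\kappa^2=G(8)=0.0404$.

We define the signal-to-noise ratio $Z$ as the average of $\bar S$ over magnetic fields, divided by the standard deviation of $S$ without ALPs. Each $X_{cc'}$ is the only term in (\ref{pairs}) that is odd under reversing either ${\bf B}_c$ or ${\bf B}_{c'}$. Its cross terms with everything else in (\ref{mean}) therefore average to zero. Dropping the non-negative contribution of $P_{\rm rest}$ and using (\ref{XX}),
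\begin{equation}
Z\geq\frac{2p^2}{\sqrt{2(9-q)}}\sum_{l=1}^{16}V_l\,|\Pi u_l|^2.
\label{Z1}
\end{equation}
Here $(u_l)_i=\sqrt{N_i}\,s(\theta_i)\cos l\theta_i$ and, with $\mu_c=4\pi\sigma^2/L_c^2$,
\begin{equation}
V_l=\rho_l\sum_{c=1}^{20-l}L_cL_{c+l}\,\frac{G(\mu_c+\mu_{c+l})}{\sqrt{G(8)}}.
\label{V}
\end{equation}
These finite sums decrease with $l$ and are listed in Table~\ref{tabV}. For example, $l=16$ has four terms, and $V_{16}=0.190\,(790+511+371+241)\,{\rm kpc}^2$.

\begin{table}[t]
\caption{The weights (\ref{V}), in units of $10^3\,{\rm kpc}^2$.}
\label{tabV}
\begin{ruledtabular}
\begin{tabular}{c|cccccccc}
$l$&1&2&3&4&5&6&7&8\\
$V_l$&23.2&20.8&18.4&16.0&13.5&11.1&8.89&6.92\\\hline
$l$&9&10&11&12&13&14&15&16\\
$V_l$&5.25&3.89&2.81&1.99&1.38&0.91&0.60&0.36
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to limit how much of (\ref{Z1}) the templates can absorb. We show that each costs at most two values of $l$, using a completeness argument of the kind familiar from \cite{LY}.

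The norm $|\Pi u_l|$ is the distance from $u_l$ to the template space. Multiplying component $i$ of every vector by $\sqrt{N_*/N_i}/s(\theta_i)\leq1$ cannot increase distances. Thus
\begin{equation}
|\Pi u_l|^2\geq N_*\left(|v_l|^2-|Qv_l|^2\right),
\label{flat}
\end{equation}
where $(v_l)_i=\cos l\theta_i$ and $Q$ projects onto the $q$-dimensional span of the vectors $t_i^\alpha/s(\theta_i)$.

Discrete Fourier orthogonality gives $\sum_{l=0}^{35}\cos l\theta_i\cos l\theta_{i'}=18\,\delta_{ii'}$, or
\begin{equation}
\tfrac12v_0v_0^T+\sum_{l=1}^{17}v_lv_l^T+\tfrac12v_{18}v_{18}^T=9\,I.
\end{equation}
Taking the trace against $Q$, we find for every $J\leq16$
\begin{equation}
\sum_{l=1}^J|Qv_l|^2\leq9q-\tfrac12|Qv_0|^2.
\label{bessel}
\end{equation}
The brightness template puts the vector $1/s(\theta_i)$ in the range of $Q$, so
\begin{equation}
|Qv_0|^2\geq\frac{\left[\sum_is(\theta_i)^{-1}\right]^2}{\sum_is(\theta_i)^{-2}}=\frac{11.41^2}{14.70}>8.85.
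\label{slack}
\end{equation}
A geometric sum gives
\begin{equation}
2|v_l|^2=9+(-1)^l\,\frac{\sin(\pi l/2)}{\sin(\pi l/18)}.
\label{norm}
\end{equation}
The last term vanishes for even $l\leq16$. For $l=1,3,\dots,15$ it equals $-5.76$, $2$, $-1.31$, $1.06$, $-1$, $1.06$, $-1.31$, $2$, so its partial sums are at least $-5.76$. Since $(8.85-5.76)/2>3/2$, equations (\ref{flat})--(\ref{norm}) imply
\begin{equation}
C_J\equiv\sum_{l=1}^J|\Pi u_l|^2\geq\frac92N_*\left(J-2q+\frac13\right).
\label{cum}
\end{equation}

Now sum (\ref{Z1}) by parts, setting $V_{17}=0$. The sum becomes $\sum_{J=1}^{16}(V_J-V_{J+1})C_J$, with positive coefficients. Using $C_J\geq0$ for $J<2q$ and (\ref{cum}) otherwise, we obtain our main result,
\begin{equation}
Z\geq\frac{9N_*p^2}{\sqrt{2(9-q)}}\left(\frac{V_{2q}}3+\sum_{l=2q+1}^{16}V_l\right).
\label{main}
\end{equation}

For $q=4$ the bracket is $1.95\times10^4\,{\rm kpc}^2$ and $9N_*p^2=0.0119\,g_{12}^4\,{\rm kpc}^{-2}$, so that
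\begin{equation}
Z\geq73\,g_{12}^4.
\end{equation}
We conclude that the mean signal reaches three times the noise at
\begin{equation}
g=4.5\times10^{-13}\GeVi,\quad M=2.2\times10^{12}\,{\rm GeV},
\end{equation}
and exceeds eleven times the noise at the best current limit. Table~\ref{tabZ} shows the dependence on $q$. The improvement survives a fifth template, such as a position-dependent detector gain. With six templates our bound only matches the current limit.

\begin{table}[t]
\caption{The lower bound (\ref{main}) for $q$ templates, and the couplings at which it equals 3 and 5. The best current limit is $g_{12}<0.63$.}
\label{tabZ}
\begin{ruledtabular}
\begin{tabular}{cccc}
$q$&$Z/g_{12}^4$&$g_{12}$ at $Z=3$&$g_{12}$ at $Z=5$\\\hline
3&125&0.39&0.45\\
4&73&0.45&0.51\\
5&39&0.53&0.60\\
6&19&0.63&0.72
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Further properties of the signal}

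First, a mean signal-to-noise ratio is not a confidence limit. The distribution of $S$ without ALPs is skewed, and an exclusion must allow for scatter between field realisations, which we have not calculated.

For a rough comparison, we apply the same inequality to NGC 1275. Its published spectrum \cite{R20}, with a grating area near $70\,{\rm cm}^2$, implies about $10^5$ counts in our band, or $N_*\simeq5\times10^3$. For a single spectrum, $G/\sqrt{G(8)}$ is replaced by one. Taking $\sigma_\eta=0$, $q=2$ and perfect calibration, the bracket in (\ref{main}) is $4.3\times10^5\,{\rm kpc}^2$ and the bound is $14\,g_{12}^4$. This is about 5 at the published limit $g_{12}=0.79$, a value the thermal bound reaches at $g_{12}\simeq0.5$. The comparison suggests a gain of 1.5 in coupling for the same field. It is only a guide, since it compares two lower bounds and \cite{R20} used a wider band.

Second, unmodelled effects cannot cancel the signal on average. Add to (\ref{eps}) any astrophysical or instrumental residual that is independent of the signs of the ${\bf B}_c$. The sign-reversal argument is unchanged, and (\ref{main}) still holds. The same is true for an additional regular magnetic field, provided conversion remains weak.

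Such residuals could, however, mimic a signal and spoil the reach. By (\ref{mean}), a residual of rms size $e$ outside the template space, with spatial correlation $h_8$, contributes $Ne^2G(8)$. This equals three times the noise at $e=0.2\%$. Our projection therefore assumes that the \emph{position-dependent} residuals left by the templates are below this level on 40 kpc scales. That assumption must be checked in the data.

Third, at fixed geometry the coupling reached scales as $N^{-1/4}B^{-1}$, with no floor from the common effective area. A factor of two error in our count estimate changes it by 19\%. The dependence on the field is more serious. Like the point-source limits \cite{Matthews}, ours relies on an assumed field strength and coherence length, and it also assumes the transverse correlation (\ref{cov}).

\subsection{Conclusions and Outlook}

Photon-ALP conversion correlates the positions and energies of a cluster's thermal photons. Equation (\ref{main}) shows that a calculable part of this correlation survives the removal of brightness, temperature and abundance variations.

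For the field and instrument model above, the existing Chandra image of Perseus has a projected reach of $M\simeq2.2\times10^{12}$ GeV at $Z=3$, or $2.0\times10^{12}$ GeV at $Z=5$. These values compare with $7\times10^{11}$ GeV from the mean thermal spectrum of Coma \cite{CMP} and $1.6\times10^{12}$ GeV for the best current limit \cite{SR22}. The test also covers most of the range of couplings preferred in \cite{R20}, without depending on the calibration blamed for that preference.

We have not analysed the event data, so the measured limit is unchanged. We also have not treated masses between $10^{-13}$ and $10^{-12}$ eV, and our reach does not match the forecasts for NewAthena \cite{SR26}.

To keep the derivation explicit, we discarded photons, degraded the energy resolution and assumed the most damaging template shapes. A data analysis need do none of these. It could also add the other Perseus exposures and other bright clusters, since the method requires no active nucleus.

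\end{document}
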